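\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Invariant measures of a stochastic Allen-Cahn equation\\ on intervals of arbitrary length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sharp interface limit of the invariant measure of the one-dimensional stochastic Allen-Cahn equation with boundary values $\pm1$. The length $\ell$ of the interval may grow at any rate as the noise strength $\eps$ tends to zero, and the double-well potential need not be symmetric. In Wasserstein distance the measure is asymptotic to a continuum Ising model with an explicit fugacity, a field created by the asymmetry, and two frozen boundary layers. This gives a necessary and sufficient condition for convergence to one uniformly distributed jump. For even potentials it reads $|\log\eps|\ll\ell\ll\sqrt\eps\,e^{C_*/\eps}$, where $C_*$ is the energy of an interface. We also show that the measure concentrates around the curve of energy minimizers in $L^2$ if and only if $\eps\ell\to0$, and in $L^\infty$ if and only if $\eps\log\ell\to0$. In both cases we find the exact exponential rate.
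\end{abstract}

\section{Introduction}
Seen from far away, the stationary states of a bistable reaction-diffusion equation with weak noise look like step functions. The number and the position of the steps depend on the energy of an interface, on the size of the system, and on the fluctuations inside the two phases. Weber \cite{We10} described the outcome for even potentials and slowly growing systems. Here we describe it for all system sizes and without symmetry.

\vskip3ex
\emph{1. Setup and first main result}
\vskip1ex

Consider the equation
\[
\partial_t u=\partial_s^2u-F'(u)+\sqrt{2\eps}\,\partial_s\partial_tW \quad\text{for } s\in(0,\ell),\qquad u(0,t)=-1,\quad u(\ell,t)=1,
\]
driven by space-time white noise. Our only assumptions on the potential are
\begin{equation}\label{ass}
\begin{cases}
(a)\quad F\in C^3(\RR),\ F\ge0,\text{ and $F$ vanishes exactly at }\pm1,\\
(b)\quad \omega_\pm:=\sqrt{F''(\pm1)}>0,\\
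(c)\quad \liminf_{|x|\to\infty}F(x)>0.
\end{cases}
\end{equation}
Let $\nu^\eps$ be the law of the Brownian bridge on $[0,\ell]$ from $-1$ to $1$ with variance parameter $\eps$. The invariant measure is given by the following formula \cite{RV05}, which we take as a definition:
\[
\mu^\eps(\mathrm{d}u)\propto\exp\Bigl(-\frac1\eps\int_0^\ell F(u(s))\dd s\Bigr)\nu^\eps(\mathrm{d}u).
\]
Throughout, $\ell=\ell_\eps$ is an arbitrary function with $\ell_\eps\to\infty$ as $\eps\downarrow0$. We write $\tilde\mu^\eps$ for the law on $L^2[0,1]$ of $\tilde u(x)=u(\ell x)$. The setting of \cite{We10} is that of an even $F$ and $\ell=2\eps^{-\gamma}$ with $0<\gamma<\frac23$.

Put $g=\sqrt{2F}$ on $[-1,1]$ and $g=-\sqrt{2F}$ elsewhere, and let $C_*=\int_{-1}^1g$. The instanton $m$ solves $m'=g(m)$, $m(0)=0$. It satisfies $1\mp m(\pm s)\sim A_\pm e^{-\omega_\pm s}$ as $s\to\infty$, with constants $A_\pm>0$. Let $E_-$ and $E_+$ be the lowest Dirichlet eigenvalues of
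\[
\cS=-\frac\eps2\,\partial_x^2+\frac1\eps F
\]
on $(-\infty,1)$ and on $(-1,\infty)$ respectively. The limit is governed by the quantities
\[
\lambda_\eps=\frac{(\omega_-\omega_+)^{3/4}\sqrt{A_-A_+}}{\sqrt{\pi\eps}}\,e^{-C_*/\eps},\qquad h_\eps=E_+-E_-,\qquad t_\pm=\frac{|\log\eps|}{2\omega_\pm},\qquad t_*=t_-+t_+ .
\]
If $F$ is even then $h_\eps=0$. If $\omega_-=\omega_+$ then $h_\eps=O(\eps^{1/5})$. Otherwise $h_\eps$ has a nonzero limit with the sign of $\omega_+-\omega_-$ (see Section \ref{SEC4}).

The \emph{Ising model} on an interval, with fugacity $\alpha\ge0$ and field $\beta\in\RR$, is the following probability measure on step functions $\sigma$ with values $\pm1$ which start at $-1$ and end at $+1$. The jump points $x_1<\dots<x_n$, with $n$ odd, have weight
\[
\alpha^{n-1}\exp\bigl(-\beta\,|\{\sigma=+1\}|\bigr)\dd x_1\cdots\mathrm{d}x_n .
\]
On $[0,1]$ we denote this measure by $\mathsf I_{\alpha,\beta}$. Set $d_\pm=t_\pm\min(1,\ell/t_*)$. Let $\sigma$ equal $-1$ on $[0,d_-]$ and $+1$ on $[\ell-d_+,\ell]$, and let it follow the Ising model with parameters $(\lambda_\eps,h_\eps)$ in between. For $\ell\le t_*$ nothing lies in between, and $\sigma$ is deterministic. Denote by $\pi^\eps$ the law of $x\mapsto\sigma(\ell x)$, and by $\mathcal W_2$ the quadratic Wasserstein distance between measures on $L^2[0,1]$.

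\begin{thm}\label{THM1}
Assume \eqref{ass}. For every choice of $\ell_\eps\to\infty$ one has $\mathcal W_2(\tilde\mu^\eps,\pi^\eps)\to0$.
\end{thm}

All possible limits can be read off from this. Every sequence $\eps\downarrow0$ has a subsequence which falls under one of the next four cases.

\begin{cor}\label{COR}
Let $\vartheta=\omega_+/(\omega_-+\omega_+)$.
\begin{enumerate}
\item[(i)] If $\ell/t_*\to a<\infty$, the limit of $\tilde\mu^\eps$ has a single jump $\xi$. For $a\le1$ one has $\xi=\vartheta$. For $a>1$ the jump is uniform on $[\frac1{2a},1-\frac1{2a}]$ if $\omega_-=\omega_+$, it equals $1-(1-\vartheta)/a$ if $\omega_-<\omega_+$, and it equals $\vartheta/a$ if $\omega_->\omega_+$.
\item[(ii)] If $\ell/t_*\to\infty$ and $(\lambda_\eps\ell,h_\eps\ell)\to(\alpha,\beta)\in\RR^2$, the limit is $\mathsf I_{\alpha,\beta}$.
\item[(iii)] If $\ell/t_*\to\infty$ and $h_\eps/(\lambda_\eps+\ell^{-1})\to\pm\infty$, the limit is the constant function $\mp1$.
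\item[(iv)] If $\lambda_\eps\ell\to\infty$ and $h_\eps=O(\lambda_\eps)$, the measures $\tilde\mu^\eps$ have no limit point.
\end{enumerate}
In particular, $\tilde\mu^\eps$ converges to a single jump that is uniform on $[0,1]$ if and only if
\begin{equation}\label{iff}
|\log\eps|\ll\ell\ll\sqrt\eps\,e^{C_*/\eps}\qquad\text{and}\qquad h_\eps\ell\to0 .
\end{equation}
Under \eqref{iff}, the first point at which $u=1$ has density $(1+o(1))/\ell$, uniformly on $[t_*+s_\eps,\ell-s_\eps]$ for any $s_\eps\to\infty$.
\end{cor}

Thus equal depth of the wells does not suffice for a uniform jump. If their curvatures differ, the flatter well fills the interval as soon as $\ell\gg|\log\eps|$. If they agree and $F$ is smooth, the usual perturbation series \cite{Si83}, which we do not need below, gives
\[
h_\eps=\eps(e_+-e_-)+O(\eps^2),\qquad e_\pm=\frac{F^{(4)}(\pm1)}{32\,\omega_\pm^2}-\frac{11\,F'''(\pm1)^2}{288\,\omega_\pm^4}.
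\]
For $e_+\ne e_-$ and $\ell=2\eps^{-\gamma}$, the jump is then uniform for $\gamma<1$, exponentially tilted for $\gamma=1$, and pushed to the boundary for $\gamma>1$.

\vskip3ex
\emph{2. The curve of minimizers and second main result}
\vskip1ex

We extend functions on $[0,\ell]$ by $-1$ to the left and by $+1$ to the right. On $m+H^1(\RR)$ consider the energy
\[
\cH(u)=\int_\RR\Bigl[\frac12u'^2+F(u)\Bigr]\dd s-C_*=\frac12\int_\RR\bigl(u'-g(u)\bigr)^2\dd s .
\]
Its minimizers form the curve $M=\{m_\xi=m(\cdot-\xi):\xi\in\RR\}$. For $p\in\{2,\infty\}$ define the nondecreasing function
\[
I_p(\delta)=\inf\{\cH(u):\dist_{L^p}(u,M)\ge\delta\}.
\]
It satisfies $c\delta^2\le I_p(\delta)\le C\delta^2$ for $\delta\le1$. We say that \emph{the rate is $I_p(\delta)$} if
\begin{equation}\label{rate}
\begin{split}
\limsup_{\eps\downarrow0}\eps\log\mu^\eps\{\dist_{L^p}(u,M)\ge\delta\}&\le-I_p(\delta-),\\
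\liminf_{\eps\downarrow0}\eps\log\mu^\eps\{\dist_{L^p}(u,M)\ge\delta\}&\ge-I_p(\delta+).
\end{split}
\end{equation}
The two bounds coincide for all but countably many $\delta$.

\begin{thm}\label{THM2}
If $\eps\ell\to0$, the rate is $I_2(\delta)$ for every $\delta>0$. If $\liminf\eps\ell>0$, there is $\delta>0$ such that $\mu^\eps\{\dist_{L^2}(u,M)\ge\delta\}\to1$.
\end{thm}

In the uniform norm the range is much larger.

\begin{thm}\label{THM3}
If $\eps\log\ell\to0$, the rate is $I_\infty(\delta)$ for every $\delta\in(0,1)$. If $\liminf\eps\log\ell>0$, there is $\delta>0$ such that $\mu^\eps\{\dist_{L^\infty}(u,M)\ge\delta\}\to1$.
\end{thm}

So the restriction $\gamma<\frac23$ of \cite{We10} can be replaced by $\gamma<1$, and by nothing weaker, in the $L^2$ concentration theorem. It can be dropped from the $L^\infty$ theorem and from the theorem on the uniform jump.

\vskip3ex
\emph{3. Motivation and related works}
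\vskip1ex

Otto, Weber and Westdickenberg \cite{OWW14} treated even potentials and $\ell\le e^{c/\eps}$ with $c<C_*$. They found the probability of additional interfaces on the exponential scale, and proved that the interface is uniformly distributed on scales larger than $|\log\eps|$. Their reflection arguments use the symmetry of $F$. For the quartic potential and $\ell=t_*$, Bertini, Brassesco and Butt\`a \cite{BBB08} identified the law of the interface on the scale $1$. At that length their result is finer than ours.

The closest work on long intervals is by Bertini, Butt\`a and Di Ges\`u \cite{BBD24}. They consider symmetric potentials, in a setting where no interface is forced. Below the critical length they prove a large deviation principle and sharp asymptotics for the number of transitions. Above it they show that the interfaces form a Poisson process. The Poisson statistics which Theorem \ref{THM1} contains for $h_\eps=0$ should therefore be credited to them. The new points here are the removal of symmetry and the resulting field, one approximation valid at all lengths, the criterion \eqref{iff}, and the thresholds and rates in Theorems \ref{THM2} and \ref{THM3}. Concentration around multi-solitons of the sine-Gordon measure, for $\ell=\eps^{-1/2+\eta}$, is proved in \cite{SSS25}.

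The Ising model above is the dilute instanton gas of the physics literature \cite{Co85}. For even $F$, the number $2\lambda_\eps$ is the classical tunnelling splitting of $\cS$ \cite{Ha80}. The description of tunnelling by a jump process, and its sensitivity to asymmetry, go back to \cite{JMS81}. The link between $\mu^\eps$ and conditioned diffusions is used in \cite{RV05,BBB08}. Our main tool is an exact decomposition of the path at its visits to $\pm1$. All weights in it are positive, so it gives relative error bounds at every length.

\vskip3ex
\emph{4. Structure of the paper}
\vskip1ex

Section \ref{SEC2} contains the deterministic facts about $\cH$. Section \ref{SEC3} compares path weights with the energy, up to factors $e^{C\ell}$. Section \ref{SEC4} develops the path decomposition, which avoids these factors. Theorems \ref{THM2} and \ref{THM3} are proved in Section \ref{SEC5}, and Theorem \ref{THM1} with its corollary in Section \ref{SEC6}. The positive constants $c,C$ may change from line to line and never depend on $\eps$ or $\ell$. We always take $\eps$ small enough.

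\section{The Energy Functional}\label{SEC2}
By \eqref{ass} the function $g$ is $C^1$, and $g(x)=\mp\omega_\pm(x\mp1)+O(|x\mp1|^2)$ near $\pm1$. Let $G$ be a primitive of $g$. The first lemma is a version, without symmetry, of \cite[Proposition 2.2]{We10}.

\begin{lemma}\label{coerc}
If $\cH(u)$ is small enough and $u(\xi)=0$, then $\|u-m_\xi\|_{L^2}^2+\|u-m_\xi\|_{L^\infty}^2\le C\cH(u)$.
\end{lemma}
\begin{proof}
Put $r=u'-g(u)$ and $v=u-m_\xi$. Then $v(\xi)=0$ and $v'=qv+r$, where $q=\int_0^1g'(m_\xi+\theta v)\dd\theta$. As long as $|v|$ stays below a small constant, $q$ is bounded, $q\le-c$ on $[\xi+C,\infty)$, and $q\ge c$ on $(-\infty,\xi-C]$. Integrating away from $\xi$ in both directions gives
\[
|v(s)|\le C\int e^{-c|s-t|}|r(t)|\dd t\le C\sqrt{\cH(u)} .
\]
Hence $|v|$ never reaches the small constant. Young's inequality gives the $L^2$ bound.
\end{proof}

It follows that $I_p(\delta)\ge c\delta^2$ for $\delta\le1$. Adding to $m$ a positive bump of size $C\delta$, far to the right, shows $I_p(\delta)\le C\delta^2$.

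Define $\omega_*$ by $1/\omega_*=1/\omega_-+1/\omega_+$, so that $t_*=|\log\eps|/2\omega_*$. For $\xi=\omega_*\ell/\omega_-$, the function $m_\xi$ misses both boundary values by $O(e^{-\omega_*\ell})$. Correcting it on two unit intervals we obtain a bounded $v$ on $[0,\ell]$ with
\begin{equation}\label{trial}
v(0)=-1,\qquad v(\ell)=1,\qquad\cH(v)\le Ce^{-2\omega_*\ell}.
\end{equation}

We also need a truncation. For $R\ge2$ choose $g_R\in C^1$, bounded and with bounded derivative, such that $g_R=g$ on $[-R,R]$ and $g\le g_R\le-c_R<0$ outside. Then $g_R^2\le2F$. Let $G_R$ be the primitive which agrees with $G$ on $[-R,R]$. Put $\cH_R(v)=\frac12\int(v'-g_R(v))^2$, the integral being taken over the domain of $v$.

A function in $m+H^1$ which leaves $[-R,R]$ has to climb from $1$ to $R$, or from $-R$ to $-1$. Since $\frac12(v'-g)^2\ge-2v'g$, this costs at least $2\int_1^R|g|$ or $2\int_{-R}^{-1}|g|$. Therefore, for any $I_0$ and all large $R$,
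\begin{equation}\label{trunc}
\min(\cH_R,I_0)=\min(\cH,I_0)\qquad\text{on }m+H^1(\RR).
\end{equation}

The next lemma says that the uniform distance to $M$ can be tested on bounded windows.

\begin{lemma}\label{glue}
Let $0<\delta'<\delta<1$ and $0<I<I_\infty(\delta')$, and let \eqref{trunc} hold with $I_0=I_\infty(\delta')$. There are $T,\theta>0$ with the following property. Let $u$ be continuous on $\RR$, equal to $\pm1$ near $\pm\infty$, and bounded by $R$ in modulus on a grid of mesh at most $2$. Suppose that on every interval of length $T$ there is $v$ with $|u-v|\le\theta$ and $\cH_R(v)\le I$. Then $\dist_{L^\infty}(u,M)<\delta$.
\end{lemma}
\begin{proof}
Choose $\theta$ with $\delta'+3\theta<\delta$, and $B$ with $|m(s)|>\delta$ for $|s|>B$. Choose $T_1$ such that $|m(s)|\ge1-\theta$ for $|s|\ge T_1/4-B>0$.

We first show that for large $T$, on every interval of length $T_1$, the function $u$ is within $\delta'+\theta$ of some $m_\zeta$. Take $v$ on the concentric interval of length $T$, and let $\eta>0$ be small. If $|v|>1+\eta$ between two grid points $s<s'$, expanding the square gives $\cH_R(v)\ge c_\eta(s'-s)-C_R$. So within a bounded distance of the right end there is a point where $v\ge-1-\eta$. Cut $v$ there. If its value is below $-1+\eta$, raise it to $-1+\eta$ in unit time, at cost $O(\eta^2)$. Then continue by the flow $v'=g_R(v)$, which tends to $1$ and costs nothing. Proceed symmetrically at the left end. For small $\eta$ the resulting function in $m+H^1$ has $\cH_R<I_\infty(\delta')$. By \eqref{trunc} it is within $\delta'$ of some $m_\zeta$.

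Now let $u(\xi)=0$. The interval of length $T_1$ centred at $\xi$ gives $\zeta$ with $|\zeta-\xi|\le B$. Hence $|u-1|\le\delta'+2\theta$ on $[s,s+T_1/4]$ for $s=\xi+T_1/4$. Suppose this bound holds for some $s$. The interval $[s,s+T_1]$ gives $\zeta'$ with $m_{\zeta'}(s)\ge1-2\delta>-\delta$, so that $\zeta'\le s+B$. Thus the bound also holds on $[s+T_1/4,s+T_1]$. By induction it holds on $[\xi+T_1/4,\infty)$, and there $|u-m_\zeta|\le\delta'+3\theta$. The left side is symmetric.
\end{proof}

\section{Gaussian estimates}\label{SEC3}
Let $\bP^t_{x,y}$ be the law of the Brownian bridge from $x$ to $y$ in time $t$, with variance parameter $\eps$, multiplied by
\[
(2\pi\eps t)^{-1/2}\exp\Bigl(-\frac{(x-y)^2}{2\eps t}-\frac1\eps\int_0^tF(u)\dd s\Bigr).
\]
By the Feynman-Kac formula its total mass $K_t(x,y)\le(2\pi\eps t)^{-1/2}$ is the kernel of $e^{-t\cS}$. We have $\mu^\eps=\bP^\ell_{-1,1}/Z$ with $Z=K_\ell(-1,1)$. We start with a lower bound.

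\begin{lemma}\label{tube}
If $v\in H^1[0,t]$ joins $x$ to $y$ and $|v|\le R$, then
\[
\bP^t_{x,y}\bigl(\|u-v\|_{L^\infty}<\sqrt\eps\bigr)\ge\eps^{-1/2}\exp\Bigl(-\frac1\eps\int_0^t\Bigl[\frac12v'^2+F(v)\Bigr]\dd s-C_Rt\Bigr).
\]
\end{lemma}
\begin{proof}
Write $u=v+w$ and apply the Cameron-Martin formula. For $|w|<\sqrt\eps$ we have $F(v+w)\le F(v)+F'(v)w+C_R\eps$. The terms linear in $w$ can be dropped by Jensen's inequality, because the event is symmetric under $w\mapsto-w$. What remains is the Dirichlet heat kernel of $\frac\eps2\partial_x^2$ on $(-\sqrt\eps,\sqrt\eps)$, evaluated at $(0,0)$. It is at least $\eps^{-1/2}e^{-\pi^2t/8}$.
\end{proof}

For the upper bound we discretize the noise which drives the path. This produces an error of order $t$ in the exponent.

\begin{lemma}\label{smooth}
Fix $R$ and $\kappa\in(0,\frac12)$. For $t\ge1$ there is a continuous map $u\mapsto\bar u$ from $C[0,t]$ to $H^1[0,t]$, preserving both end values, such that
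\[
\Phi(u)=(1-\kappa)\cH_R(\bar u)+\kappa^{-1}\bigl(\|u-\bar u\|_{L^2}^2+\|u-\bar u\|_{L^\infty}^2\bigr)
\]
satisfies, for all $x$ and $y$,
\[
\int e^{\Phi/\eps}\dd\bP^t_{x,y}\le\eps^{-1/2}\exp\Bigl(\frac{G_R(x)-G_R(y)}\eps+C_{\kappa,R}\,t\Bigr).
\]
\end{lemma}
\begin{proof}
Put $w(s)=u(s)-u(0)-\int_0^sg_R(u)$. Divide $[0,t]$ into $n$ intervals $J_j$ of equal length $\eta\in[\eta_0/2,\eta_0]$, and let $\bar w$ be the piecewise linear interpolation of $w$. Define $\bar u=u-w+\bar w$. Then
\[
\bar u'-g_R(\bar u)=\bar w'+g_R(u)-g_R(\bar u).
\]
Since $g_R$ is Lipschitz, for $\eta_0=\eta_0(\kappa,R)$ small enough we get
\[
\Phi\le\Psi:=\frac{1-\kappa^2}2\|\bar w'\|_{L^2}^2+\frac1\eta\sum_j\sup_{J_j}|w-\bar w|^2 .
\]
Let $\PP$ be the law of the solution of $\mathrm{d}u=g_R(u)\dd s+\sqrt\eps\dd B$, $u(0)=x$. By the formulas of Girsanov and It\^o, the density of $\int\bP^t_{x,y}\dd y$ with respect to $\PP$ is
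\[
\exp\Bigl(\frac{G_R(x)-G_R(u(t))}\eps+\frac12\int_0^tg_R'(u)\dd s-\frac1\eps\int_0^t\bigl[F-\tfrac12g_R^2\bigr](u)\dd s\Bigr).
\]
This is at most $\exp\bigl(\eps^{-1}[G_R(x)-G_R(u(t))]+Ct\bigr)$.

Under $\PP$ we have $w=\sqrt\eps B$, so the $n$ increments of $w$ and the $n$ bridges $(w-\bar w)|_{J_j}$ are independent. In the expectation of $e^{\Psi/\eps}$ each increment contributes the factor $1/\kappa$. Each bridge contributes at most $3$, since a standard bridge exceeds $r$ in modulus with probability at most $2e^{-2r^2}$.

It remains to fix the endpoint. Given all the other variables, $u(t)$ is an increasing function of the last increment, with derivative at least $e^{-\eta\|g_R'\|_\infty}\ge\frac12$. So the law of $u(t)$ under $e^{\Psi/\eps}\,\PP$ has a density bounded by $2(2\pi\eps\eta)^{-1/2}(3/\kappa)^n$. This proves the claim for almost every $y$, and Fatou's lemma extends it to all $y$.
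\end{proof}

The two lemmas together with \eqref{trial} give
\begin{equation}\label{global}
\Bigl|\log(\sqrt\eps Z)+\frac{C_*}\eps\Bigr|+\log\int e^{\Phi/\eps}\dd\mu^\eps\le\frac C\eps\bigl(\eps\ell+e^{-2\omega_*\ell}\bigr).
\end{equation}

\section{Sojourns and crossings}\label{SEC4}
For an open interval $J$, let $\cS_J$ be the operator $\cS$ with Dirichlet conditions, and $K^J_t$ its heat kernel. We use the harmonic approximation \cite{Si83} in the following form. Up to $O(\eps^{1/5})$, the $n$-th eigenvalue of $\cS_J$ is the $n$-th smallest number in the list
\begin{equation}\label{harm}
\omega_\pm\bigl(j+\tfrac12\bigr)\ \text{ if }\pm1\in J,\qquad\omega_\pm\bigl(2j+\tfrac32\bigr)\ \text{ if }\pm1\in\partial J,\qquad j=0,1,\dots
\end{equation}
The usual proof applies under \eqref{ass}. One localizes to distance $\eps^{2/5}$ from the wells by the IMS formula. The localization error and the error in replacing $F/\eps$ by its quadratic part are $O(\eps^{1/5})$, while $F/\eps\ge c\eps^{-1/5}$ elsewhere. The min-max principle then gives \eqref{harm}, a well at an endpoint contributing the odd oscillator levels.

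The reflection $u(s)\mapsto-u(\ell-s)$, $F(x)\mapsto F(-x)$ exchanges the wells. So we assume from now on that
\[
E:=E_-\le E_+,\qquad h:=h_\eps\ge0 .
\]
By \eqref{harm} there are two cases. In the \emph{balanced} case $\omega_-=\omega_+$ and $h=O(\eps^{1/5})$. In the \emph{unbalanced} case $\omega_-<\omega_+$ and $c\le h\le C$.

\begin{lemma}\label{well}
Let $J$ be one of $(-\infty,0)$, $(0,\infty)$, $(-\infty,1)$, or, in the balanced case, $(-1,\infty)$. Let $x_0$ be the well inside $J$ and $\omega=\sqrt{F''(x_0)}$. Let $E_J$ be the lowest eigenvalue of $\cS_J$, $\phi>0$ the normalized ground state, and $b=\phi(x_0)^2$. Then $b\sim\sqrt{\omega/\pi\eps}$ and
\[
K^J_t(x_0,x_0)=b\,e^{-E_Jt}\bigl(1+r(t)\bigr),\qquad0\le r(t)\le Ct^{-1/2}e^{-ct}.
\]
Moreover, under $\bP^t_{x_0,x_0}$ conditioned to stay in $J$, uniformly in $t>0$,
\[
\EE\int_0^t(u-x_0)^2\dd s\le o(1)\,(1+t).
\]
\end{lemma}
\begin{proof}
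By \eqref{harm}, $E_J=\omega/2+O(\eps^{1/5})$ and the spectral gap is at least $c$. Comparison with the Gaussian trial function shows that $\eps^{1/4}\phi(x_0+\sqrt\eps X)$ tends to $(\omega/\pi)^{1/4}e^{-\omega X^2/2}$ in $L^2$. By the differential equation the convergence is locally uniform. This gives $b$. Away from the wells $\phi''\ge c\eps^{-2}\phi$, so $\phi$ decays exponentially there, and $\int(x-x_0)^2\phi^2\to0$. The bounds on $r$ follow from the spectral theorem and $K^J_t\le(2\pi\eps t)^{-1/2}$.

Put $q(t)=K^J_t(x_0,x_0)$. Let $f_x$ be the law of the passage time from $x$ to $x_0$, for Brownian motion killed at rate $F/\eps$ and on leaving $J$. Then $K_t^J(x,x_0)=(f_x*q)(t)$. The process $\phi(u(t))\exp(E_Jt-\eps^{-1}\int_0^tF)$ is a nonnegative local martingale, so $\int e^{E_Jt}f_x(\mathrm{d}t)\le\phi(x)/\phi(x_0)$. Also $(q*q)(s)\le Cb^2(1+s)e^{-E_Js}$. The expected occupation density of the bridge at $x$ is therefore
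\[
\frac{(f_x*f_x*q*q)(t)}{q(t)}\le C(1+t)\,\phi(x)^2 .
\]
Integrating against $(x-x_0)^2$ finishes the proof.
\end{proof}

\begin{lemma}\label{tails}
One has $\int\!\int_0^\ell(|u|-1)_+^2\dd s\dd\mu^\eps=o(\ell)$.
\end{lemma}
\begin{proof}
After its first visit to $1$, the path follows the normalized measure $\bP^t_{1,1}$ for some $t\le\ell$. This measure satisfies the FKG inequality, since its lattice approximations are ferromagnetic \cite{GRS75}. Conditioning on the increasing event $\{u>0\}$ can thus only increase the mean of $\int(u-1)_+^2$. Now apply Lemma \ref{well} with $J=(0,\infty)$. Values below $-1$ are treated by time reversal.
\end{proof}

We now cut the path. Let $\tau_0=0$, and let $\tau_j$ be the first visit to $(-1)^{j+1}$ after $\tau_{j-1}$. Let $\varsigma_j$ be the last visit to $(-1)^j$ before $\tau_j$. The intervals $[\varsigma_j,\tau_j]$, $j=1,\dots,N$, are the \emph{crossings}, and their number $N$ is odd. The $N+1$ remaining intervals are the \emph{sojourns}, alternately at $-1$ and at $+1$. Put
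\[
q_-(t)=K_t^{(-\infty,1)}(-1,-1),\qquad q_+(t)=K_t^{(-1,\infty)}(1,1).
\]
We use the strong Markov property at the $\tau_j$ and the last exit decomposition of excursion theory \cite[Chapter XII]{RY99}. Under $\bP^\ell_{-1,1}$, the successive lengths, constrained to add up to $\ell$, have weight
\begin{equation}\label{dec}
q_-(s_0)\,k(\mathrm{d}t_1)\,q_+(s_1)\,k(\mathrm{d}t_2)\cdots k(\mathrm{d}t_N)\,q_+(s_N)\dd s_0\cdots\mathrm{d}s_{N-1}.
\end{equation}
Given the lengths, the sojourns are the conditioned bridges corresponding to $q_\pm$. Here $k$ is the distribution of the time needed to reach $1$ under It\^o's measure of excursions from $-1$, weighted by $\exp(-\eps^{-1}\int F)$.

Local time is normalized as occupation density, so the excursions which reach $-1+\eta$ have mass $\eps/2\eta$. Letting $\eta\downarrow0$ we find
\begin{equation}\label{khat}
\hat k(z):=\int e^{-zt}k(\mathrm{d}t)=\frac{\eps}{2y_z(1)},\qquad\text{where }(\cS+z)y_z=0,\quad y_z(-1)=0,\quad y_z'(-1)=1 .
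\end{equation}
This holds whenever $-z$ lies below the spectrum of $\cS_{(-1,1)}$. The number $y_z(1)$ is the Wronskian of $y_z$ and the analogous solution started at $1$. Hence downward crossings have the same weight $k$.

\begin{lemma}\label{cross}
Locally uniformly in $z>-\frac32\omega_-$,
\[
\hat k(z)=(1+o(1))\,\sqrt\eps\,e^{-C_*/\eps}\,e^{-zt_*}\prod_\pm\frac{\omega_\pm^{1/4}}{\sqrt\pi}\,\Gamma\Bigl(\frac34+\frac z{2\omega_\pm}\Bigr)\bigl(\omega_\pm A_\pm^2\bigr)^{-z/2\omega_\pm}.
\]
\end{lemma}
\begin{proof}
By \eqref{harm}, formula \eqref{khat} applies. Write $\omega=\omega_-$, $y=y_z$ and $V=2\eps^{-2}(F+\eps z)$, so that $y''=Vy$. Fix a large $X$ and put $x_1=-1+X\sqrt\eps$. The sign $\simeq$ denotes equality up to a factor $1+O(X^{-2})+o(1)$.

The function $\eps^{-1/2}y(-1+\sqrt\eps\,x)$ converges in $C^1[0,X]$ to the odd solution of $Y''=(\omega^2x^2+2z)Y$ with $Y'(0)=1$. This solution is $Y=xe^{-\omega x^2/2}\,{}_1F_1(\frac34+\frac z{2\omega};\frac32;\omega x^2)$. The asymptotics of Kummer's function give $y'(x_1)\simeq\sqrt{V(x_1)}\,y(x_1)$ and
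\[
y(x_1)\simeq\sqrt\eps\,c_-X^{z/\omega-1/2}e^{\omega X^2/2},\qquad c_\pm:=\frac{\sqrt\pi\,\omega_\pm^{z/2\omega_\pm-3/4}}{2\,\Gamma(\frac34+\frac z{2\omega_\pm})}.
\]
On $[x_1,0]$ we use the Liouville-Green theorem \cite[Chapter 6, Theorem 2.1]{Ol74}. It provides two solutions $V^{-1/4}\exp(\pm\int\sqrt V)(1+\epsilon_\pm)$, where $|\epsilon_\pm|$ and $\frac12V^{-1/2}|\epsilon_\pm'|$ are at most $e^{\mathcal V/2}-1$. Here
\[
\mathcal V=\int_{x_1}^0\bigl|V^{-1/4}(V^{-1/4})''\bigr|\dd x\le C\int_{x_1}^0\frac{\eps\dd x}{(1+x)^3}\le CX^{-2}.
\]
Also $|V'|V^{-3/2}\le CX^{-2}$. Matching at $x_1$ yields $y'(0)\simeq\eps^{-1}g(0)y(0)$ and
\[
y(0)\simeq y(x_1)\Bigl(\frac{\omega X\sqrt\eps}{g(0)}\Bigr)^{1/2}\exp\int_{x_1}^0\sqrt V\dd x .
\]
Since $\sqrt V=g/\eps+z/g+O(\eps g^{-3})$ and $\int_{x_1}^0\mathrm{d}x/g=-m^{-1}(x_1)$, the integral equals
\[
\frac{G(0)-G(-1)}\eps-\frac{\omega X^2}2+\frac z\omega\log\frac{A_-}{X\sqrt\eps}+O(X^{-2})+o(1).
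\]
The dependence on $X$ cancels. Letting $X\to\infty$ after $\eps\downarrow0$ we get
\[
y(0)\sim\eps^{3/4}c_-\bigl(\omega_-/g(0)\bigr)^{1/2}\bigl(A_-/\sqrt\eps\bigr)^{z/\omega_-}e^{(G(0)-G(-1))/\eps}.
\]
The solution $\check y$ with $\check y(1)=0$, $\check y'(1)=-1$ obeys the mirror formula. Evaluating the Wronskian at $0$ gives $y(1)\sim2\eps^{-1}g(0)y(0)\check y(0)$, and the claim follows.
\end{proof}

We normalize the weights. Let $b_\pm$ be the constants of Lemma \ref{well} belonging to $q_\pm$, except that $b_+=\eps^{-1/2}$ in the unbalanced case. Put
\[
Q_\pm(t)=\frac{e^{Et}q_\pm(t)}{b_\pm},\qquad\rho(\mathrm{d}t)=\frac{e^{Et}k(\mathrm{d}t)}{\hat k(-E)},\qquad\lambda=\sqrt{b_-b_+}\,\hat k(-E).
\]
Since $E=\omega_-/2+O(\eps^{1/5})$, Lemma \ref{cross} gives $\lambda=\eps^{O(1)}e^{-C_*/\eps}$, and $\lambda\sim\lambda_\eps$ in the balanced case. It also shows that the probability measure $\rho$ satisfies
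\begin{equation}\label{rho}
\int e^{c|t-t_*|}\rho(\mathrm{d}t)\le C .
\end{equation}
By Lemma \ref{well} and the spectral theorem,
\begin{equation}\label{Q}
1\le Q_-\le C(1+t^{-1/2}),\qquad Q_+\le C(1+t^{-1/2})e^{-ht},\qquad\int_0^sQ_+\ge c\min(s,1/h)\quad(s\ge1).
\end{equation}
In the unbalanced case the last bound comes from Lemma \ref{tube} with $v\equiv1$. In the balanced case we have more precisely
\begin{equation}\label{split}
Q_-=1+r_-,\qquad Q_+=e^{-ht}+r_+,\qquad0\le r_\pm\le Ct^{-1/2}e^{-ct}.
\end{equation}
In that case we label each sojourn at random as \emph{regular} or \emph{exceptional}, with probabilities proportional to the two summands in \eqref{split}. Let $\Theta_0$ be the total length of all crossings and exceptional sojourns. Let $\Theta_+$ be the total length of the sojourns at $+1$. By \eqref{dec},
\begin{equation}\label{Zhat}
\hat Z:=\frac{e^{E\ell}Z}{\sqrt{b_-b_+}}=\sum_{j\ge0}\lambda^{2j+1}\bigl(\rho^{*(2j+1)}*(Q_-*Q_+)^{*(j+1)}\bigr)(\ell).
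\end{equation}

\begin{lemma}\label{part}
Suppose $\ell\ge(1+\kappa)t_*$ for a fixed $\kappa>0$, and put $\Lambda=\min(\ell,1/h)$. Then
\[
c\lambda\Lambda\le\hat Z\le C\lambda\Lambda e^{C\lambda\ell},\qquad\EE\bigl[h\Theta_++N+\Theta_0/t_*\bigr]\le C(1+\lambda\ell).
\]
If $\lambda\ell\to0$, then $N=1$ with probability tending to one.
\end{lemma}
\begin{proof}
The term $j=0$ is at least $\lambda\,\rho[0,\ell-s]\int_0^sQ_+$. Taking $s=\kappa\ell/(2+2\kappa)$ gives the lower bound, by \eqref{rho} and \eqref{Q}.

By \eqref{Q}, $Q_-*Q_+\le C\Lambda$ on $[0,\ell]$, and the Laplace transforms of $Q_\pm$ at $z\in(0,1]$ are at most $C/z$. We use the first bound for one pair of sojourns and the second for all others. The $j$-th term is then at most
\[
C\lambda\Lambda\,e^{z\ell}\,(C\lambda^2/z^2)^j .
\]
Choosing $z=\max(C'\lambda,1/\ell)$ with $C'$ large proves the upper bound and the last assertion.

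This argument used only the upper bounds in \eqref{Q} and the total mass of $\rho$. Multiply the weight of each configuration by $\exp(\frac12h\Theta_++N+\Theta_0/t_*)$. By \eqref{rho} and \eqref{split}, this only changes the constants and replaces $h$ by $h/2$. So the expectation of this factor is at most $Ce^{C\lambda\ell}$. Jensen's inequality concludes the proof.
\end{proof}

The Ising model corresponds to $Q_-=1$, $Q_+=e^{-ht}$ and $\rho=\delta_0$. The same proof applies to it, with $\lambda_\eps$ in place of $\lambda$, on any interval of length at least $1$.

The last estimate of this section uses the exponential weights of Agmon and Davies \cite{Ag82,Da89}. Put $D_\pm(x)=\bigl|\int_{\pm1}^x|g_R|\bigr|$.

\begin{lemma}\label{agmon}
Suppose $\eps\log\ell\to0$, and fix $R$ and $\kappa\in(0,\frac12)$. Then for $1\le t\le\ell$,
\[
\bigl\|e^{(1-\kappa)D_\pm/\eps}K_t(\pm1,\cdot)\bigr\|_{L^2}\le e^{-Et+\kappa/\eps}.
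\]
\end{lemma}
\begin{proof}
Choose $\psi\in C^1$, constant near each well, with $\psi(\pm1)=0$ for the sign under consideration, $|\psi'|\le(1-\kappa)|g_R|$ and $\psi\ge(1-\kappa)D_\pm-\kappa/2$. For $\varphi_t=e^{\psi/\eps}K_t(\pm1,\cdot)$ one has
\[
\tfrac12\partial_t\|\varphi_t\|_{L^2}^2=-\bigl\langle\varphi_t,(\cS-\psi'^2/2\eps)\varphi_t\bigr\rangle\le-E_\psi\|\varphi_t\|_{L^2}^2,
\]
where $E_\psi$ is the lowest eigenvalue of $\cS-\psi'^2/2\eps$. The Gaussian bound on the kernel gives $\|\varphi_\eps\|_{L^2}\le C\eps^{-1/2}$.

The potential $F-\psi'^2/2$ is at least $\kappa F$, and equals $F$ near the wells. As in Lemma \ref{well}, its ground state is $O(e^{-c/\eps})$ in $L^2$ outside any fixed neighbourhood of the wells. Cut it off to the two neighbourhoods on which $\psi'=0$. The pieces are trial functions for $E_-$ and $E_+$, whence $E\le E_\psi+O(e^{-c/\eps})$. Since $\ell e^{-c/\eps}\to0$, the claim follows.
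\end{proof}

\section{Concentration around the curve of minimizers}\label{SEC5}
We first treat the lengths for which \eqref{global} is sufficient.

\begin{prop}\label{short}
If $\eps\ell\to0$, then \eqref{rate} holds for $p=2$ and $p=\infty$ and every $\delta>0$.
\end{prop}
\begin{proof}
The right side of \eqref{global} is $o(1/\eps)$. Fix $0<\delta'<\delta$ and $0<I<I_p(\delta')$. Choose $R$ such that \eqref{trunc} holds with $I_0=I_p(\delta')$, and $\kappa$ with $\sqrt{\kappa I}<\delta-\delta'$. If $\Phi(u)<(1-\kappa)I$, then $\cH(\bar u)<I$ and $\|u-\bar u\|_{L^p}<\delta-\delta'$. Hence $\dist_{L^p}(u,M)<\delta$. By \eqref{global} and Markov's inequality, the complementary event has probability at most $e^{-((1-\kappa)I-o(1))/\eps}$. This proves the upper bound.

For the lower bound choose $v$ with $\dist_{L^p}(v,M)>\delta$ and with $\cH(v)$ at most slightly larger than $I_p(\delta+)$. By density we may assume that $v'$ has compact support, and we translate this support into $[0,\ell]$. On the event of Lemma \ref{tube} we have $\|u-v\|_{L^p}\le\sqrt{\eps\ell}\to0$. By \eqref{global} this event has probability at least $e^{-(\cH(v)+o(1))/\eps}$.
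\end{proof}

\begin{proof}[Proof of Theorem \ref{THM2}]
It remains to consider $\eps\ell\ge a>0$. If $\dist_{L^2}(u,M)<\delta\le1$, then $\|u-m_\xi\|_{L^2}\le2\delta$ for some $\xi$ in a fixed set of $C\ell/\delta$ points. By Anderson's inequality \cite{An55}, a ball in $L^2[0,\ell]$ has at most the $\nu^\eps$-measure of the ball of equal radius centred at the mean. For a standard bridge $B$ on $[0,\ell]$ one has $\EE\exp(-\frac{\theta^2}2\int B^2)=(\theta\ell/\sinh\theta\ell)^{1/2}$. Taking $\theta=1/\delta$, each ball has measure at most $e^{2/\eps}(\theta\ell/\sinh\theta\ell)^{1/2}$. Now use $F\ge0$, the lower bound on $Z$ in \eqref{global}, and $1/\eps\le\ell/a$. We obtain
\[
\mu^\eps\{\dist_{L^2}(u,M)<\delta\}\le C\theta\ell\,e^{C_a\ell}\,(\theta\ell/\sinh\theta\ell)^{1/2},
\]
with $C_a$ independent of $\delta$. This tends to zero if $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM3}]
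We use the grid of multiples of $\ell/\lfloor\ell\rfloor$. Suppose first that $\eps\log\ell\to0$. By Proposition \ref{short} we may assume $\ell\ge\eps^{-1/2}$. Lemma \ref{part} then gives
\begin{equation}\label{Zlog}
Z=\exp\bigl(-E\ell-(C_*+o(1))/\eps\bigr).
\end{equation}

\emph{Upper bound.} Fix $\delta'$ and $I$ as in Lemma \ref{glue}. The density of $u(s)$ is $K_s(-1,x)K_{\ell-s}(x,1)/Z$, and $\inf_{|x|>R}(D_-+D_+)\to\infty$ as $R\to\infty$. By Lemma \ref{agmon}, the Cauchy-Schwarz inequality and \eqref{Zlog}, for large $R$ we have $\mu^\eps\{|u(s)|>R\}\le e^{-I/\eps}$ at every grid point. Fix such an $R$ which is also admissible in Lemma \ref{glue}, and take $T,\theta$ from that lemma.

Let $J=[s,s']\subset[0,\ell]$ be a window of length at most $T+4$ with endpoints on the grid. Let $\Phi_J$ be the functional of Lemma \ref{smooth} for $u|_J$. By that lemma and the Markov property,
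\[
\int_{\{|u(s)|,|u(s')|\le R\}}e^{\Phi_J/\eps}\dd\mu^\eps\le\frac{C}{\sqrt\eps Z}\int_{-R}^R\!\int_{-R}^RK_s(-1,x)\,e^{(G(x)-G(y))/\eps}\,K_{\ell-s'}(y,1)\dd x\dd y .
\]
If $s=0$ or $s'=\ell$, the corresponding integral is replaced by evaluation at $\mp1$. We have $G(x)-G(y)\le D_-(x)+D_+(y)-C_*$. So by Lemma \ref{agmon} and \eqref{Zlog} the right side is at most $e^{C_R\kappa/\eps}$, with $C_R$ independent of $\kappa$.

There are only $e^{o(1/\eps)}$ grid points and windows. Outside an event of probability
\[
\exp\bigl(-[(1-\kappa)I-C_R\kappa-o(1)]/\eps\bigr)
\]
we thus have $|u|\le R$ on the grid and $\Phi_J<(1-\kappa)I$ for all windows. If $\kappa I\le\theta^2$, Lemma \ref{glue} applies, with $v=\bar u$ extended by $\pm1$ beyond $[0,\ell]$. It gives $\dist_{L^\infty}(u,M)<\delta$. Now let $\kappa\downarrow0$, $I\uparrow I_\infty(\delta')$ and $\delta'\uparrow\delta$.

\emph{Lower bound.} Take $v$ as in Proposition \ref{short}, with $v'$ supported in $J=[\ell-T,\ell]$ for a fixed $T$. Since $m$ is monotone, $\|v-m_\xi\|_{L^\infty(J)}=\|v-m_\xi\|_{L^\infty(\RR)}$ for all $\xi$. So it suffices that $u$ be close to $v$ on $J$. In the notation of Lemma \ref{well},
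\[
\bigl\|e^{Et}K_t^{(-\infty,1)}(-1,\cdot)-\phi(-1)\phi\bigr\|_{L^2}^2=b_-r(2t).
\]
Hence $\int_{|x+1|\le\sqrt\eps}K_{\ell-T}(-1,x)\dd x\ge ce^{-E\ell}$. For each such $x$ we change $v$ by $O(\sqrt\eps)$ in $H^1(J)$ so that it starts at $x$, and apply Lemma \ref{tube} on $J$. With \eqref{Zlog} we get the probability $e^{-(\cH(v)+o(1))/\eps}$, as required.

\emph{Failure of concentration.} Suppose $\eps\log\ell\ge a>0$. If $\dist_{L^\infty}(u,M)<\delta$, then $\sup|u|<1+\delta$. Moreover, at least $\ell/2$ grid intervals have both end values within $2\delta$ of the same well. Given the values on the grid, the pieces of the path are independent. By Lemma \ref{tube}, on each of these intervals $|u|$ reaches $1+\delta$ with conditional probability at least $ce^{-C\delta^2/\eps}$. Therefore
\[
\mu^\eps\{\dist_{L^\infty}(u,M)<\delta\}\le\exp\bigl(-c\ell e^{-C\delta^2/\eps}\bigr),
\]
which tends to zero if $C\delta^2<a$.
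\end{proof}

\section{Conclusion}\label{SEC6}
We now prove Theorem \ref{THM1}. Let $\sigma^u$ be the step function which starts at $-1$ and jumps at $\tau_1,\dots,\tau_N$.

In the balanced case we also need \emph{block models}. A block model lives on an interval and has prescribed signs at the two ends. It consists of alternating sojourns and crossings, with the weights \eqref{split} and $\lambda\rho$, and its first and last sojourn are regular. Its step function again jumps at the ends of the crossings. The Ising model with prescribed end signs is defined by the weights $\alpha^n e^{-\beta|\{\sigma=1\}|}$, where $n$ has the appropriate parity.

\begin{prop}\label{block}
In the balanced case, suppose that $\ell/t_*\to\infty$ and $(\lambda\ell,h\ell)\to(\alpha,\beta)\in\RR^2$. Then the law of $\sigma^u(\ell\,\cdot)$ converges to $\mathsf I_{\alpha,\beta}$ in total variation. If $\alpha>0$, each of the four block models of length $\ell$ converges in the same sense to the Ising model with the same end signs.
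\end{prop}
\begin{proof}
Consider first the configurations with $n$ crossings in which all sojourns are regular. The rescaled jump points $0=x_0<x_1<\dots<x_n<1$ have the unnormalized density
\[
(\lambda\ell)^n\,e^{-h_{n+1}\ell(1-x_n)}\prod_{j=1}^n\int_{[0,\ell(x_j-x_{j-1})]}e^{-h_j(\ell(x_j-x_{j-1})-t)}\rho(\mathrm{d}t),
\]
where $h_j$ is $0$ or $h$ according to the sign of the $j$-th sojourn. Divided by $(\lambda\ell)^n$, this density is at most $1$. By \eqref{rho} the quotient converges pointwise to $e^{-\beta|\{\sigma=1\}|}$. The simplex has volume $1/n!$, so dominated convergence applies to the sum over $n$. For opposite end signs we first divide by $\lambda\ell$. In all cases the total weight is at least $c\lambda\ell$.

A configuration with an exceptional sojourn has $n\ge1$. The convolution of $r_\pm$ with one other sojourn weight is bounded by $C$. Treating the other $n-1$ sojourns as in Lemma \ref{part}, these configurations have total weight at most
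\[
\sum_{n\ge1}C(n+1)\lambda^ne^{z\ell}(C/z)^{n-1}\le C\lambda,\qquad z=\max(C'\lambda,1/\ell).
\]
This is negligible compared with $\lambda\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
Let $u^\flat=\max(-1,\min(u,1))$. By Lemma \ref{tails} it suffices to couple $u$ with the step function $\sigma$ defining $\pi^\eps$ in such a way that $\ell^{-1}\int_0^\ell(u^\flat-\sigma)^2\to0$ in probability. We may pass to subsequences, so assume $\ell/t_*\to a\in[0,\infty]$.

\emph{Step 1: $a<\infty$.} Put $\theta^2=\eps\ell+e^{-2\omega_*\ell}$. By \eqref{global}, with $\kappa$ and a large $R$ fixed, $\Phi\le C\theta^2$ with probability tending to one. Then \eqref{trunc} and Lemma \ref{coerc}, applied to $\bar u$, give a point $\xi$ with
\[
\|u-m_\xi\|_{L^2}+\|u-m_\xi\|_{L^\infty}\le C\theta .
\]
So $\tilde u$ is close in $L^2[0,1]$ to the function with one jump at $\xi/\ell$. Note that $\omega_\pm^{-1}\log(1/\theta)=d_\pm+O(\log\ell)$. Since $u(\varsigma_1)=-1$ and $u(\tau_1)=1$, the tails of $m$ force
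\begin{equation}\label{squeeze}
\varsigma_1+d_--o(\ell)\le\xi\le\tau_1-d_++o(\ell).
\end{equation}
If $a\le1$, then $d_-+d_+=\ell-o(\ell)$. Hence $\xi=d_-+o(\ell)$, which is the claim.

Let $a>1$. By Lemma \ref{part}, $N=1$ with high probability. The configurations with $N=1$ and $|\tau_1-\varsigma_1-t_*|>\sqrt{t_*}$ have weight at most $C\lambda\Lambda\,\rho\{|t-t_*|>\sqrt{t_*}\}=o(\hat Z)$. So \eqref{squeeze} yields
\[
\xi=\varsigma_1+t_-+o(\ell)=\tau_1-t_++o(\ell).
\]
In the unbalanced case $\ell-\tau_1=\Theta_+$ is bounded in probability, and thus $\xi=\ell-t_++o(\ell)$.

In the balanced case $h\ell\to0$, and exceptional sojourns have weight $O(\lambda)=o(\hat Z)$. If both sojourns are regular then, given the length $t$ of the crossing, $\varsigma_1$ has density proportional to $e^{hs}$ on $[0,\ell-t]$. So $\xi$ is asymptotically uniform on $[t_-,\ell-t_+]$. In both cases $\sigma$ has, with high probability, a single jump with the same limit law.

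\emph{Step 2: reduction to $\sigma^u$ when $a=\infty$.} By Lemma \ref{part} and $\lambda t_*\to0$, we have $\EE N+\EE\Theta_0=o(\ell)$. In the unbalanced case also $\EE\Theta_+=o(\ell)$. Lemma \ref{well} applies to all sojourns at $-1$, and in the balanced case to those at $+1$. Together they contribute at most $o(1)\,\EE[\ell+N+1]$ to the mean of $\int(u^\flat-\sigma^u)^2$. Hence this mean is $o(\ell)$, and it remains to couple $\sigma^u$ with $\sigma$.

\emph{Step 3: $h/(\lambda+\ell^{-1})\to\infty$.} This includes the unbalanced case. Lemma \ref{part} gives $\EE\Theta_+\le C(1+\lambda\ell)/h=o(\ell)$, and the same holds for the Ising model. So both $\sigma^u$ and $\sigma$ equal $-1$ outside a set of expected length $o(\ell)$.

\emph{Step 4: $\lambda\ell$ and $h\ell$ converge.} By Proposition \ref{block}, the law of $\sigma^u(\ell\,\cdot)$ tends to $\mathsf I_{\alpha,\beta}$. So does $\pi^\eps$, because $\lambda\sim\lambda_\eps$ and $d_\pm=o(\ell)$.

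\emph{Step 5: $\lambda\ell\to\infty$ and $h/\lambda\to\beta<\infty$.} This is the only remaining case. Fix a large $B$ and take a grid of mesh $B/\lambda$. Call a grid point good if it lies in a regular sojourn. Averaging over translations of the grid and using $\EE\Theta_0=o(\ell)$, we find a grid for which the expected proportion of good points tends to one.

The weight of a regular sojourn is exponential in its length. So the weight of a configuration factorizes at every good point. Condition on the set of good points and on their signs. The blocks between neighbouring good grid points are then independent block models. Likewise, given the values of $\sigma$ on the grid, its blocks inside $[d_-,\ell-d_+]$ are independent Ising models.

Measure lengths in units of $1/\lambda$. By Proposition \ref{block}, both kinds of blocks converge in total variation to Ising models on $[0,B]$ with fugacity $1$, field $\beta$ and some end signs. These models have the transfer matrix
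\[
\exp\Bigl[t\begin{pmatrix}0&1\\1&-\beta\end{pmatrix}\Bigr].
\]
By the Perron-Frobenius theorem, their restrictions to $[\sqrt B,B-\sqrt B]$ are within total variation distance $o_B(1)$ of one stationary two-state Markov chain, whatever the end signs. Here $o_B(1)\to0$ as $B\to\infty$. We sample the two sets of grid data independently and then couple block by block. The expected proportion of $[0,\ell]$ on which $\sigma^u\ne\sigma$ is at most $o_B(1)+o(1)$. Letting $B\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR}]
The limits in (i), (ii) and (iii) were identified in Steps 1, 4 and 3. In case (iv), Step 5 shows that $\sigma$ agrees on most of the interval with a stationary chain whose two jump rates are of order $\lambda$. With $\eta=1/(\lambda\ell)\to0$, the mean of $\int_0^{1-\eta}|\sigma(\ell x+\ell\eta)-\sigma(\ell x)|^2\dd x$ therefore stays bounded away from zero. Translations are equicontinuous on compact subsets of $L^2$, so no subsequence of $\pi^\eps$ is tight. By Theorem \ref{THM1} the same is true for $\tilde\mu^\eps$. Among the four cases, only (ii) with $\alpha=\beta=0$ gives a jump that is uniform on $[0,1]$. This proves the criterion \eqref{iff}.

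Finally assume \eqref{iff}. Since $|h|\ell\to0$, the following estimates hold for either sign of $h$. The proof of Proposition \ref{block} gives $\hat Z\sim\lambda\ell$. Bounding the terms with $N\ge3$ as in Lemma \ref{part}, the density of $\tau_1$ at $t$ is
\[
\lambda\hat Z^{-1}\,\bigl(\rho[0,t]+(r_-*\rho)(t)\bigr)\,\bigl(Q_+(\ell-t)+O(\lambda^2\ell^2)\bigr).
\]
By \eqref{rho} and \eqref{split}, it only remains to show that $(r_-*\rho)(t)\to0$ when $t-t_*\to\infty$.

The function $z\mapsto y_z(1)$ is entire of order $\frac12$. Its zeros are the numbers $-\mu_j$, where $\mu_1<\mu_2<\dots$ are the eigenvalues of $\cS_{(-1,1)}$. By \eqref{khat} and Hadamard's theorem, $\rho$ is the law of a sum of independent exponential variables with rates $\mu_j-E$, as in \cite{Ke80}. The first rate tends to $\omega_-$, so the convolution of $r_-$ with the first density is at most $Ce^{-ct}$. The remaining sum is smaller than the whole sum, and hence obeys the upper tail bound contained in \eqref{rho}. It follows that $(r_-*\rho)(t)\le Ce^{-c(t-t_*)}$.
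\end{proof}

\begin{thebibliography}{OWW14}
\bibitem[Ag82]{Ag82} {\sc Agmon, S.} Lectures on exponential decay of solutions of second-order elliptic equations. {\em Mathematical Notes} 29, Princeton University Press, 1982.

\bibitem[An55]{An55} {\sc Anderson, T. W.} The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. {\em Proc. Amer. Math. Soc.} 6 (1955), 170--176.

\bibitem[BBB08]{BBB08} {\sc Bertini, L.; Brassesco, S.; Butt\`a, P.} Dobrushin states in the $\phi^4_1$ model. {\em Arch. Ration. Mech. Anal.} 190 (2008), 477--516.

\bibitem[BBD24]{BBD24} {\sc Bertini, L.; Butt\`a, P.; Di Ges\`u, G.} Asymptotics of the $\phi^4_1$ measure in the sharp interface limit. arXiv:2407.02225.

\bibitem[Co85]{Co85} {\sc Coleman, S.} Aspects of symmetry, Chapter 7. Cambridge University Press, 1985.

\bibitem[Da89]{Da89} {\sc Davies, E. B.} Heat kernels and spectral theory. Cambridge University Press, 1989.

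\bibitem[GRS75]{GRS75} {\sc Guerra, F.; Rosen, L.; Simon, B.} The $P(\phi)_2$ Euclidean quantum field theory as classical statistical mechanics. {\em Ann. of Math.} 101 (1975), 111--259.

\bibitem[Ha80]{Ha80} {\sc Harrell, E. M.} Double wells. {\em Comm. Math. Phys.} 75 (1980), 239--261.

\bibitem[JMS81]{JMS81} {\sc Jona-Lasinio, G.; Martinelli, F.; Scoppola, E.} New approach to the semiclassical limit of quantum mechanics I. {\em Comm. Math. Phys.} 80 (1981), 223--254.

\bibitem[Ke80]{Ke80} {\sc Kent, J. T.} Eigenvalue expansions for diffusion hitting times. {\em Z. Wahrsch. Verw. Gebiete} 52 (1980), 309--319.

\bibitem[Ol74]{Ol74} {\sc Olver, F. W. J.} Asymptotics and special functions. Academic Press, 1974.

\bibitem[OWW14]{OWW14} {\sc Otto, F.; Weber, H.; Westdickenberg, M. G.} Invariant measure of the stochastic Allen-Cahn equation: the regime of small noise and large system size. {\em Electron. J. Probab.} 19 (2014), no. 23, 1--76.

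\bibitem[RY99]{RY99} {\sc Revuz, D.; Yor, M.} Continuous martingales and Brownian motion. Third edition, Springer, 1999.

\bibitem[RV05]{RV05} {\sc Reznikoff, M. G.; Vanden-Eijnden, E.} Invariant measures of stochastic partial differential equations and conditioned diffusions. {\em C. R. Math. Acad. Sci. Paris} 340 (2005), 305--308.

\bibitem[SSS25]{SSS25} {\sc Seong, K.; Shen, H.; Sosoe, P.} Concentration and fluctuations of sine-Gordon measure around topological multi-soliton manifold. arXiv:2512.23957.

\bibitem[Si83]{Si83} {\sc Simon, B.} Semiclassical analysis of low lying eigenvalues I. Nondegenerate minima: asymptotic expansions. {\em Ann. Inst. H. Poincar\'e Sect. A} 38 (1983), 295--308.

\bibitem[We10]{We10} {\sc Weber, H.} Sharp interface limit for invariant measures of a stochastic Allen-Cahn equation. {\em Comm. Pure Appl. Math.} 63 (2010), 1071--1109. arXiv:0908.2717.
\end{thebibliography}
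\end{document}
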